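\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Def}[Pro]{Definition}
\newtheorem{Rem}[Pro]{Remark}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^1}
\newcommand{\G}{\mathbb G}
\newcommand{\Pol}{\mathcal P}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\VII}{\mathcal V_{II}}

\begin{document}

\title[Stable hypersurfaces in the Engel group]{Stable noncharacteristic hypersurfaces in the Engel group bound monotone sets and minimize perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
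We solve the stable Bernstein problem for $C^2$ hypersurfaces without characteristic points in the Engel group, the simplest Carnot group of step three. Such a hypersurface, if complete and stable, is properly embedded and meets at most once every horizontal line that it does not contain. It therefore minimizes the horizontal perimeter. Apart from a pencil of hyperplanes, these hypersurfaces correspond to the surfaces in the space of cubic polynomials whose tangent vectors have only real simple zeros.

\noindent We also classify the stable entire graphs in the model filiform groups of every step, and the complete stable noncharacteristic surfaces in the sub-Riemannian Sol manifold. The latter result answers a question of Galli.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{S:intro}

The Bernstein problem asks for the minimal hypersurfaces which extend to infinity and cannot be improved by a compactly supported deformation. Entire minimal graphs in $\R^{n+1}$ are hyperplanes when $n\le 7$, and Bombieri, De Giorgi and Giusti \cite{BDG} showed that this fails for $n\geq 8$. In dimension three the graph hypothesis can be replaced by a condition on the second variation.

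\begin{Thm}[\cite{dCP,FS}]
A complete, connected, orientable, stable minimal surface in $\R^3$ is a plane.
\end{Thm}

The same question can be posed in any Carnot group, with the area replaced by the horizontal perimeter. In the first Heisenberg group $\HH$ there are entire minimal intrinsic graphs which are unstable \cite{DGN}, so that stability is an essential hypothesis even for graphs. After the results on graphs in \cite{BSV,DGNP1}, the following theorem was proved by Danielli, Garofalo, Nhieu and Pauls, and by Hurtado, Ritor\'e and Rosales.

\begin{Thm}[\cite{DGNP2,HRR}]\label{T:H1}
A complete, connected, embedded, stable $C^2$ minimal surface in $\HH$ without characteristic points is a vertical plane.
\end{Thm}

The regularity assumption was later weakened, see for instance \cite{GR,NS}. In the higher Heisenberg groups the analogous statement is false. This was shown for $\mathbb H^n$, $n\ge5$, in \cite{BSV,DGNP1}, and very recently for all $n\geq 2$ by Giovannardi and Verzellesi \cite{GV}.

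Much less is known in groups of step at least three. Sets with constant horizontal normal are calibrated \cite{BSV}. In the Engel group they need not be half-spaces \cite{AKL}, and they were described by Bellettini and Le Donne \cite{BL}. A second source of minimizers is provided by the \emph{monotone sets} of Cheeger and Kleiner \cite{CK}, that is, the measurable sets whose indicator function is essentially monotone along almost every horizontal line.

\begin{Thm}[Rigot \cite{Ri}]\label{T:Rigot}
In a Carnot group, every monotone set has locally finite perimeter and minimizes the perimeter among its compactly supported perturbations.
\end{Thm}

These are sufficient conditions for stability. To our knowledge, the problem of finding all complete stable noncharacteristic hypersurfaces has remained open in every Carnot group of step at least three. The purpose of this paper is to solve it in the Engel group. The nontrivial monotone sets of $\HH$ are half-spaces \cite{CK}, and those with noncharacteristic boundary are the vertical ones. Thus Theorem \ref{T:H1} can be read as saying that \emph{stability implies monotonicity}. We will see that in this form it remains true in the Engel group, although the class of solutions becomes infinite dimensional.

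We work in a class of groups which contains all of our applications. Let $V$ be a real vector space of dimension $d\geq2$, and let $A$ be a traceless endomorphism of $V$ with a cyclic vector $\gamma_0$. We give $\G=\R\times V$ the product
\[
(x,v)\circ(x',v')=(x+x',v+e^{xA}v'),
\]
and declare that the left-invariant vector fields
\begin{equation}\label{frame}
X_1=\p_x,\qquad X_2=(0,\gamma(x)),\qquad\text{where } \gamma(x)=e^{xA}\gamma_0,
\end{equation}
are an orthonormal frame of the horizontal bundle. A \emph{horizontal line} is a complete integral curve of a nonzero constant combination of $X_1$ and $X_2$. Fix a primitive $\Gamma$ of $\gamma$. The horizontal lines which are not tangent to $X_2$ are the curves
\[
\ell_m(x)=(x,w+s\Gamma(x)),\qquad m=(w,s)\in W:=V\times\R .
\]
We call $s$ the \emph{slope} of $\ell_m$. If we put
\[
R(x)=(-\Gamma(x),1)\in W,
\]
then $\ell_m(x)=\ell_{m'}(x)$ if and only if $m-m'\in\R R(x)$. The secant and tangent planes of the curve $R$ are
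\[
P(x,x')=\spn\{R(x),R(x')\}\quad (x\ne x'),\qquad P(x,x)=\spn\{R(x),R'(x)\}.
\]

\begin{Def}\label{D:adm}
A \emph{family of lines} is a $C^1$ immersion $m:N\to W$ of a connected manifold of dimension $d-1$. It is \emph{complete} if every $C^1$ path $[0,1)\to N$ whose image in $W$ has finite length converges in $N$. A subspace $\Pi\subset W$ of codimension two is \emph{admissible} if
\[
W=\Pi\oplus P(x,x')\qquad\text{for all }x,x'\in\R .
\]
A family, or a submanifold of $W$, is admissible if all its tangent spaces are. For $M\subset W$ we write $S_M=\{\ell_m(x)\mid x\in\R,\ m\in M\}$.
\end{Def}

\begin{Rem}\label{R:jets}
Let $\Pol_k$ be the space of polynomials of degree at most $k$ in a variable $y$. The choice $V=\Pol_k$, $A=-d/dy$, $\gamma_0=y^k/k!$ gives the jet space $J^k$, which is the model filiform group of step $k+1$. In the coordinates $x$ and $u_j=v^{(j)}(x)$,
\[
X_1=\p_x+u_1\p_{u_0}+\dots+u_k\p_{u_{k-1}},\qquad X_2=\p_{u_k}.
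\]
Thus $J^1=\HH$, and $J^2$ is the \emph{Engel group}. We take $\Gamma(0)=0$ and identify $W$ with $\Pol_{k+1}$ by $(w,s)\mapsto w+s\,y^{k+1}/(k+1)!$. Then $\ell_m$ is the curve of $k$-jets of the polynomial $m$, and
\[
R(x)=\frac{(y-x)^{k+1}}{(k+1)!},\qquad P(x,x)=(y-x)^k\,\Pol_1 .
\]
\end{Rem}

We can now state our results. Let $S$ be a complete noncharacteristic minimal hypersurface of $\G$, and let $S^*$ be the open subset of $S$ where $X_2$ is not tangent. We show in Lemma \ref{L:ruled} that each component of $S^*$ is swept out by a complete family of lines, which we call its \emph{rulings}. Our first theorem extracts from stability a condition on each single ruling.

\begin{MThm}\label{I:unstable}
If the family of rulings of some component of $S^*$ is not admissible, then there is $\psi\in C_0^2(S)$ such that
\[
\VII(S;\psi X_2)<0 .
\]
In particular, $S$ is unstable.
\end{MThm}

Here $\VII$ is the second variation of the horizontal area. The idea of using the rulings as coordinates, so that the second variation becomes a family of one-dimensional quadratic forms, is due in $\HH$ to \cite{DGN,BSV,DGNP1,DGNP2}. There the one-dimensional condition leaves only the vertical planes. In higher step it leaves a large class of hypersurfaces, and the main difficulty is to control their global behavior. This is done by the next theorem, which turns a condition on infinitely close rulings into a condition on all pairs of rulings.

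\begin{MThm}\label{I:global}
A complete admissible family of lines is an embedding onto a closed subset $M\subset W$, and
\begin{equation}\label{secant}
m-m'\notin P(x,x')\qquad\text{for all } m\neq m' \text{ in } M\text{ and all } x,x'\in\R .
\end{equation}
The map $(x,m)\mapsto \ell_m(x)$ is an injective $C^1$ immersion of $\R\times M$, transversal to $X_2$. Every horizontal line other than the $\ell_m$, $m\in M$, meets $S_M$ at most once, and transversally.
\end{MThm}

From these two results we obtain our main theorem. In it $S$ is only assumed to be immersed, and no bound is imposed on its area or curvature.

\begin{MThm}[of Bernstein type]\label{I:main}
Let $S$ be a complete, connected, immersed $C^2$ minimal hypersurface of the Engel group without characteristic points. The following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is stable.
\item[(ii)] $S$ is a hyperplane $\{x=c\}$, or
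\[
S=S_M=\{(x,m(x),m'(x),m''(x))\mid x\in\R,\ m\in M\},
\]
where $M\subset\Pol_3$ is a connected, properly embedded $C^1$ surface all of whose nonzero tangent vectors are polynomials with only real simple zeros.
\item[(iii)] $S$ is properly embedded, and each horizontal line not contained in $S$ meets $S$ at most once.
\item[(iv)] $S$ is properly embedded and bounds a perimeter minimizer.
\end{enumerate}
Every smooth surface $M$ as in {\rm(ii)} gives a smooth hypersurface $S_M$ with these properties.
\end{MThm}

Nonzero constants count as polynomials with only real simple zeros. Property (iii) implies that the two sides of $S$ are monotone sets. Constancy of the horizontal normal is not the right conclusion in Theorem \ref{I:main}. Indeed, Proposition \ref{P:examples} associates with every smooth strict contraction of the plane a minimizing entire graph whose normal is not constant.

In arbitrary step we obtain the same classification for hypersurfaces transversal to $X_2$. These include all entire intrinsic $X_2$-graphs $u_k=\phi(x,u_0,\dots,u_{k-1})$.

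\begin{MThm}\label{I:jets}
Let $k\ge1$, and let $S\subset J^k$ be a connected, properly embedded $C^2$ minimal hypersurface which is nowhere tangent to $X_2$. Then {\rm(i)}, {\rm(iii)} and {\rm(iv)} are equivalent, and they hold if and only if $S=S_M$ for a connected, properly embedded, admissible $C^1$ submanifold $M\subset\Pol_{k+1}$. If they hold and $k$ is odd, then $S$ is invariant under the center of $J^k$.
\end{MThm}

For $k=1$ the last assertion says that $S$ is a vertical plane.

Finally, the choice $V=\R^2$, $\gamma(x)=(e^x,-e^{-x})$ gives the sub-Riemannian Sol manifold $E(1,1)$. Galli \cite{Ga} studied its stable surfaces, and asked whether there are complete ones without characteristic points besides the examples in his paper. We give the full list.

\begin{MThm}\label{I:sol}
A complete, connected, immersed $C^2$ minimal surface of $E(1,1)$ without characteristic points is stable if and only if it is a plane $\{x=c\}$ or has the form
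\[
\big\{\big(x,\ f(t)+s(t)e^x,\ g(t)+s(t)e^{-x}\big)\ \big|\ x,t\in\R\big\},
\]
where $f,g,s\in C^1(\R)$ are nondecreasing and $f(t)+g(t)+s(t)=t$. All these surfaces bound perimeter minimizers, and every smooth triple $f,g,s$ of this kind occurs.
\end{MThm}

We do not know whether the transversality hypothesis in Theorem \ref{I:jets} can be removed for all $k$. Our proof of Theorem \ref{I:global} uses the linear structure of $W$, and does not apply to other groups of rank two, such as the Cartan group.

\section{\textbf{Definitions}}\label{S:def}

We fix Euclidean structures on $V$ and $W$. Lebesgue measure on $\G$ is a Haar measure, and $X_1,X_2$ are divergence free. The curve $\gamma$ is real analytic, and for each $x$ the vectors $\gamma^{(j)}(x)$, $j\geq0$, span $V$. It follows that the vectors $R(x)$, $x\in \R$, span $W$. We denote by
\[
\ev_x:W\to V,\qquad \ev_x(w,s)=w+s\Gamma(x),
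\]
the linear map for which $\ell_m(x)=(x,\ev_xm)$. Its kernel is $\R R(x)$, and $\ev_xR'(x)=-\gamma(x)$. Hence
\begin{equation}\label{Pxx}
P(x,x)=\ev_x^{-1}\big(\R\gamma(x)\big).
\end{equation}

A \emph{hypersurface} is a $C^2$ immersion $F:S\to\G$ of a connected $d$-manifold without boundary. We usually suppress $F$. It is \emph{complete} if it is so for the metric induced by a left-invariant Riemannian metric. One may equally use the Euclidean metric, because both ambient metrics are complete and they are comparable on compact sets.

A point of $S$ is \emph{characteristic} if both $X_1$ and $X_2$ are tangent there. If there are no such points, the horizontal tangent vectors form a line field. Locally it is spanned by
\[
Z_\theta=\cos\theta\,X_1+\sin\theta\,X_2,
\]
where $\theta$ is a $C^1$ function on $S$. The \emph{horizontal mean curvature} is the divergence of the horizontal unit normal $-\sin\theta\,X_1+\cos\theta\,X_2$, and equals $-Z_\theta\theta$. We call $S$ \emph{minimal} if it vanishes identically.

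Let $\iota_j$ be the contraction of the volume form $dx\wedge dv$ with $X_j$. The \emph{horizontal area} of a compact piece of $S$ is the integral over it of the density
\begin{equation}\label{area}
\sqrt{|F^*\iota_1|^2+|F^*\iota_2|^2}.
\end{equation}

\begin{Def}
Let $\mathcal X$ be a compactly supported $C^2$ vector field along a noncharacteristic minimal hypersurface $S$. We denote by $\VII(S;\mathcal X)$ the second derivative at $\eps=0$ of the horizontal area of $F+\eps\mathcal X$, computed on the support of $\mathcal X$. We call $S$ \emph{stable} if $\VII(S;\mathcal X)\geq0$ for every $\mathcal X$.
\end{Def}

The \emph{perimeter} $\mathscr P_H(E,\Omega)$ of a measurable set $E$ in an open set $\Omega$ is the total variation in $\Omega$ of the distribution $(X_1\mathbf 1_E,X_2\mathbf 1_E)$. If $E$ is bounded by a $C^1$ hypersurface, this is the horizontal area of $\p E\cap\Omega$. We call $E$ a \emph{perimeter minimizer} if $\mathscr P_H(E,\Omega)\le\mathscr P_H(E',\Omega)$ whenever $\Omega$ is bounded and open and $E\triangle E'\Subset\Omega$.

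The next proposition is a special case of Theorem \ref{T:Rigot} when $\G$ is a Carnot group. We include the short proof, since we also need it in $E(1,1)$.

\begin{Pro}\label{P:min}
For a noncharacteristic minimal hypersurface $S$ in any of the groups $\G$, the conditions of Theorem \ref{I:main} satisfy {\rm(iii)} $\Rightarrow$ {\rm(iv)} $\Rightarrow$ {\rm(i)}.
\end{Pro}

\begin{proof}[\textbf{Proof}]
Assume (iii). By the Jordan--Brouwer theorem, $\G\setminus S$ has two components, each with boundary $S$. Let $E$ be one of them, and let $E'$ be a set of finite perimeter in $\Omega$ with $E\triangle E'\Subset\Omega$.

Fix $|\theta|<\pi/2$ and put $s=\tan\theta$. The diffeomorphism $(x,w)\mapsto\ell_{(w,s)}(x)$ preserves volume and sends $\p_x$ to $X_1+sX_2$. By the slicing theorem for directional derivatives \cite[Section 3.11]{AFP},
\[
|Z_\theta\mathbf 1_{E'}|(\Omega)=\cos\theta\int_V\operatorname{Var}\big(\mathbf 1_{E'}\circ\ell_{(w,s)};\ \ell_{(w,s)}^{-1}(\Omega)\big)\,dw,
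\]
where $\operatorname{Var}$ is the essential variation. The same formula holds for $E$. On each component of $\ell_{(w,s)}^{-1}(\Omega)$, the function $\mathbf 1_E\circ\ell_{(w,s)}$ is essentially monotone by (iii), and $\mathbf 1_{E'}\circ\ell_{(w,s)}$ agrees with it near both endpoints. Hence $|Z_\theta\mathbf 1_E|(\Omega)\le|Z_\theta\mathbf 1_{E'}|(\Omega)$. For every horizontal unit vector $\nu$ we have $\int_{-\pi/2}^{\pi/2}|\langle\nu,Z_\theta\rangle|\,d\theta=2$. Integration in $\theta$ therefore gives $\mathscr P_H(E,\Omega)\le\mathscr P_H(E',\Omega)$, which is (iv).

Assume (iv), and extend $\mathcal X$ to a compactly supported $C^1$ field on $\G$. For small $\eps$ the map $\mathrm{id}+\eps\mathcal X$ is a diffeomorphism, and it takes the minimizer to a competitor. So the area has a local minimum at $\eps=0$, and (i) follows.
\end{proof}

\section{\textbf{The rulings and the second variation of the horizontal area}}\label{S:var}

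Throughout this section $S$ is a complete noncharacteristic minimal hypersurface. We first dispose of the case in which $S^*$ is empty.

\begin{Lem}\label{L:plane}
If $X_2$ is everywhere tangent to $S$, then $S$ is a hyperplane $\{x=c\}$.
\end{Lem}

\begin{proof}[\textbf{Proof}]
We show by induction that $Y_j=(0,\gamma^{(j)}(x))$ is everywhere tangent to $S$. This holds for $j=0$. Suppose that it holds for $j$. The integral curves of $Y_j$ are Euclidean straight lines, so by completeness $Y_j$ has a global flow $\varphi_q$ on $S$. We have $F\circ\varphi_q=T_q\circ F$, where
\[
T_q(x,v)=(x,v+q\gamma^{(j)}(x)).
\]
Fix $p\in S$. Since $S$ is noncharacteristic, $X_1$ is not tangent at $\varphi_q(p)$. Applying $dT_q^{-1}$, we find that $X_1-qY_{j+1}$ is not tangent at $p$ for any $q\in\R$. An affine line which misses a hyperplane is parallel to it, so $Y_{j+1}$ is tangent at $p$.

The vectors $\gamma^{(j)}(x)$ span $V$, and hence $x$ is a constant $c$ on $S$. By completeness $F$ is a covering map onto $\{x=c\}$, and so it is a diffeomorphism.
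\end{proof}

\begin{Lem}\label{L:ruled}
Let $S_0$ be a component of $S^*$. There are a complete family of lines $m:N\to W$ and a $C^1$ diffeomorphism $\Phi:\R\times N\to S_0$ such that
\[
F(\Phi(x,z))=\ell_{m(z)}(x).
\]
Moreover, $W=dm(T_zN)\oplus P(x,x)$ for all $x\in\R$ and $z\in N$.
\end{Lem}

\begin{proof}[\textbf{Proof}]
On $S_0$ the horizontal line field is spanned by $Z=X_1+sX_2$, where $s=\tan\theta\in C^1(S_0)$. Minimality says that $Zs=0$. Thus the integral curves of $Z$ are pieces of horizontal lines.

We will use the following observation. If a sequence in $S_0$ converges to $p\in S$ and $s$ is bounded along it, then $p\in S_0$. Indeed, by continuity some vector $X_1+s_\infty X_2$ is tangent at $p$. Since $p$ is not characteristic, $X_2$ is not tangent at $p$. So $p\in S^*$, and $p$ lies in the same component $S_0$.

An integral curve of $Z$ has finite length on bounded time intervals, and $s$ is constant along it. By completeness and the observation, the flow of $Z$ on $S_0$ is defined for all time. Since $Zx=1$, the set $N=S_0\cap\{x=0\}$ is a hypersurface of $S_0$, and the flow defines a $C^1$ diffeomorphism $\Phi:\R\times N\to S_0$. In particular $N$ is connected.

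Let $m(z)\in W$ be the parameter of the ruling through $z\in N$. The map $m$ is $C^1$. It is an immersion because $F(z)=(0,\ev_0m(z))$. If the image under $m$ of a path in $N$ has finite length, then so does its image under $F$, and $s$ is bounded along it. The path therefore converges in $S$, and by the observation it converges in $N$. So the family is complete.

Finally, $F\circ\Phi$ is an immersion transversal to $X_2$. This means that $\ev_x$ maps $dm(T_zN)$ isomorphically onto a complement of $\R\gamma(x)$ in $V$. By \eqref{Pxx}, this is the last assertion.
\end{proof}

Choose local coordinates $z=(z_1,\dots,z_{d-1})$ on $N$, and denote derivatives in $z_i$ by a subscript $i$. Put $v(x,z)=\ev_xm(z)$, so that $v_x=s\gamma$. Define
\begin{gather*}
Q=\det(\gamma,v_1,\dots,v_{d-1}),\\
D_i=\det(\gamma',v_1,\dots,v_{i-1},\gamma,v_{i+1},\dots,v_{d-1}),\qquad K=\sum_i s_iD_i .
\end{gather*}
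By Lemma \ref{L:ruled}, $Q$ never vanishes. Reversing a coordinate if necessary, we assume that $Q>0$. The functions $Q$ and $K$ are smooth in $x$, and all their $x$-derivatives are continuous in $(x,z)$.

\begin{Pro}\label{P:second}
If $\psi\in C^2_0(S)$ is supported in the domain of the coordinates $(x,z)$, then
\begin{equation}\label{second}
\VII(S;\psi X_2)=\int \frac{I_z\big(Q\psi(\cdot,z)\big)}{(1+s(z)^2)^{3/2}}\,dz,
\qquad
I_z(\eta)=\int_\R\Big(\frac{(\eta')^2}{Q}-\frac{K\eta^2}{Q^2}\Big)dx .
\end{equation}
\end{Pro}

\begin{proof}[\textbf{Proof}]
The deformed hypersurface is parametrized by $(x,v^\eps)$, where $v^\eps=v+\eps\psi\gamma$. The density \eqref{area} is the square root of
\[
\det(\gamma,v^\eps_1,\dots,v^\eps_{d-1})^2+\det(v^\eps_x,v^\eps_1,\dots,v^\eps_{d-1})^2 .
\]
We have $v^\eps_i=v_i+\eps\psi_i\gamma$ and $v_x^\eps=(s+\eps\psi_x)\gamma+\eps\psi\gamma'$. So the first determinant equals $Q$. Since $\p_xv_i=s_i\gamma$, we also have $Q_x=\det(\gamma',v_1,\dots,v_{d-1})$. Thus the second determinant equals
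\[
sQ+\eps\,(Q\psi)_x+\eps^2\psi\sum_i\psi_iD_i .
\]
Differentiating twice at $\eps=0$ gives
\begin{equation}\label{raw}
\VII(S;\psi X_2)=\iint\bigg(\frac{((Q\psi)_x)^2}{Q\,(1+s^2)^{3/2}}+\frac{s}{\sqrt{1+s^2}}\sum_i(\psi^2)_iD_i\bigg)dx\,dz .
\end{equation}

Fix $x$, and let $\beta=\det(\gamma'(x),\gamma(x),\cdot\,)$, a constant $(d-2)$-form on $V$. For a compactly supported $C^1$ function $h$ of $z$ we have
\[
\int\sum_i h_iD_i\,dz=\int dh\wedge v(x,\cdot)^*\beta=0 .
\]
The last equality is Stokes' theorem when $v$ is smooth, and it follows by approximation when $v$ is $C^1$. We take $h=s\psi^2/\sqrt{1+s^2}$. This shows that the second term of the integrand in \eqref{raw} may be replaced by $-K\psi^2(1+s^2)^{-3/2}$, and \eqref{second} follows.
\end{proof}

\section{\textbf{Proof of Theorem \ref{I:unstable}: Non-admissible families are unstable}}\label{S:unstable}

We begin by solving the Euler--Lagrange equation of $I_z$. Let $\Det$ be the determinant on $W$ normalized by
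\begin{equation}\label{Det}
\Det(R(x),\alpha_1,\dots,\alpha_d)=-\det(\ev_x\alpha_1,\dots,\ev_x\alpha_d).
\end{equation}
This normalization does not depend on $x$. To see this, subtract multiples of $R(x)$ from the $\alpha_i$ to bring them into $V\times\{0\}$, and note that the last component of $R(x)$ is $1$. For fixed $z$ consider the $2$-form
\[
\omega(\alpha,\alpha')=\Det(\alpha,\alpha',m_1,\dots,m_{d-1})
\]
on $W$. It has rank two, and its kernel is $dm(T_zN)$.

\begin{Lem}\label{L:Jacobi}
We have $Q=\omega(R,R')$ and $K=\omega(R',R'')$. For every $\alpha\in W$, the function $\eta(x)=\omega(\alpha,R(x))$ satisfies
\begin{equation}\label{Jacobi}
\Big(\frac{\eta'}{Q}\Big)'+\frac{K}{Q^2}\,\eta=0 .
\end{equation}
\end{Lem}

\begin{proof}[\textbf{Proof}]
The formula for $Q$ follows from \eqref{Det}, since $\ev_xR'(x)=-\gamma(x)$. Next, write $m_i=(v_i,0)+s_iR$ and expand
\[
\omega(R',R'')=\Det\big((\gamma,0),(\gamma',0),m_1,\dots,m_{d-1}\big).
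\]
Only the terms containing exactly one factor $R$ survive. In the term with $R$ in the place of $m_i$, we exchange $R$ with $(\gamma,0)$ and use \eqref{Det}. The result is $s_iD_i$, which proves the formula for $K$.

Since $\omega$ has rank two, $\omega\wedge\omega=0$. Evaluating on $\alpha,R,R',R''$ gives
\[
\omega(\alpha,R)\,\omega(R',R'')-\omega(\alpha,R')\,\omega(R,R'')+\omega(\alpha,R'')\,\omega(R,R')=0 .
\]
As $Q'=\omega(R,R'')$, this reads $K\eta-Q'\eta'+Q\eta''=0$, which is \eqref{Jacobi}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{I:unstable}}]
Suppose that $dm(T_{z_0}N)$ is not admissible. By Lemma \ref{L:ruled} it is complementary to every $P(x,x)$. So there are $x_1<x_2$ such that, at $z_0$,
\[
\omega(R(x_1),R(x_2))=0 .
\]
The function $\eta=\omega(R(x_1),R(\cdot))$ solves \eqref{Jacobi}, vanishes at $x_1$ and $x_2$, and has $\eta'(x_1)=Q(x_1,z_0)$.

Let $\eta_0$ be equal to $\eta$ on $[x_1,x_2]$ and to $0$ elsewhere. Choose $\zeta\in C_0^\infty(\R)$ with $\zeta(x_1)=1$ and $\zeta(x_2)=0$. Integration by parts gives $I_{z_0}(\eta_0)=0$ and
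\[
I_{z_0}(\eta_0+t\zeta)=2t\Big[\frac{\eta'\zeta}{Q}\Big]_{x_1}^{x_2}+t^2I_{z_0}(\zeta)=-2t+t^2I_{z_0}(\zeta).
\]
This is negative for small $t>0$. After mollifying, we obtain $\eta_1\in C_0^\infty(\R)$ with $I_{z_0}(\eta_1)<0$.

Put $\psi_0=\eta_1/Q(\cdot,z_0)$. The function $z\mapsto I_z(Q(\cdot,z)\psi_0)$ is continuous, so it is negative near $z_0$. Let $\chi\not\equiv0$ be a $C^1$ function of $z$ with compact support in this neighborhood. For $\psi=\chi(z)\psi_0(x)$, the right-hand side of \eqref{second} is negative. This $\psi$ belongs to $C_0^1(S)$. We approximate it in the $C^1$ norm by functions in $C^2_0(S)$ supported in a fixed compact subset of the coordinate domain. The right-hand side of \eqref{second} is continuous under this approximation, and the theorem follows.
\end{proof}

\section{\textbf{Proof of Theorem \ref{I:global}: From admissibility to monotonicity}}\label{S:global}

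Before the general argument, we look at two linear families in the Engel group, for which everything can be checked by hand.

\subsection{A stable and an unstable graph}\label{SS:examples}

Let $M_0=\spn\{y^3-3y,\ 3y^2-1\}$. Then $S_{M_0}$ is the entire graph on which the function
\[
f=(1+x^2)\,u_2-4x\,u_1+6u_0
\]
vanishes. Along the $2$-jets of $c_3y^3+c_2y^2+c_1y+c_0$ one finds
\[
f=(6c_3+2c_1)\,x+(2c_2+6c_0).
\]
The function $f$ is also affine along the integral curves of $X_2$. So it is horizontally affine, in the terminology of \cite{LMR}, and a horizontal line which meets $S_{M_0}$ twice lies in it. By Proposition \ref{P:min} this graph minimizes perimeter. Its rulings have different slopes, so its horizontal normal is not constant.

Now let $M_1=(y^2+1)\,\Pol_1$. No nonzero element of $M_1$ has a real double zero. Hence $m\mapsto(m(x),m'(x))$ is an isomorphism of $M_1$ onto $\R^2$ for each $x$, and $S_{M_1}$ is again an entire minimal graph. However,
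\[
6\sqrt3\,(y^2+1)=(y+\sqrt3)^3-(y-\sqrt3)^3\in P(-\sqrt3,\sqrt3).
\]
So $M_1$ is not admissible, and $S_{M_1}$ is unstable by Theorem \ref{I:unstable}.

For a linear family, admissibility and \eqref{secant} are the same condition. In general the first concerns tangent vectors of $M$ and the second concerns its chords. To connect them we will write $M$ as a graph, in the way one shows that a complete spacelike hypersurface of Minkowski space is an entire graph. The planes $P(x,x')$ cannot be used for this directly, because they need not be uniformly transversal to $M$. We therefore replace them by averages.

\subsection{Proof of Theorem \ref{I:global}}

For a compact interval $I$ with nonempty interior, let $R_I$ be the mean value of $R$ over $I$. We write $I<J$ if $\max I\le\min J$, and in this case we put $P_{I,J}=\spn\{R_I,R_J\}$.

\begin{Lem}\label{L:uniform}
Let $I<J$, and let $\pi:W\to W/P_{I,J}$ be the projection. There is $c>0$ such that every admissible subspace $\Pi$ satisfies $W=\Pi\oplus P_{I,J}$ and
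\[
|\pi(\xi)|\geq c\,|\xi|\qquad\text{for all }\xi\in\Pi .
\]
\end{Lem}

\begin{proof}[\textbf{Proof}]
Let $\mathcal K$ be the set of $2$-forms $\omega$ on $W$ such that
\[
|\omega|=1,\qquad \omega\wedge\omega=0,\qquad \omega(R(x),R(x'))\geq0\quad\text{for all }x<x' .
\]
This is a compact set of forms of rank two. Every admissible $\Pi$ is the kernel of an element of $\mathcal K$. Indeed, if $\omega$ has kernel $\Pi$, then $\omega(R(x),R(x'))$ does not vanish on the connected set $\{x<x'\}$, and we may choose the sign of $\omega$.

For $\omega\in\mathcal K$, the number $\omega(R_I,R_J)$ is the mean value over $I\times J$ of the nonnegative function $\omega(R(x),R(x'))$. If it were zero, this real analytic function would vanish on $I\times J$, and hence on $\R^2$. Since the vectors $R(x)$ span $W$, we would get $\omega=0$. Therefore $\omega(R_I,R_J)>0$, and $\ker\omega$ is complementary to $P_{I,J}$. The kernels of the elements of $\mathcal K$ form a compact subset of the Grassmannian, which gives the constant $c$.
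\end{proof}

\begin{Lem}\label{L:graph}
Let $m:N\to W$ be a complete admissible family, and let $I<J$. Then $\pi\circ m:N\to W/P_{I,J}$ is a diffeomorphism.
\end{Lem}

\begin{proof}[\textbf{Proof}]
By Lemma \ref{L:uniform}, $\pi\circ m$ is a local diffeomorphism. Moreover, for any path in $N$, the length of its image under $m$ is at most $c^{-1}$ times the length of its image under $\pi\circ m$. By completeness, every $C^1$ path in $W/P_{I,J}$ can be lifted from any preimage of its initial point. Hence $\pi\circ m$ is a covering map. Its domain is connected and its target is a vector space, so it is a diffeomorphism.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{I:global}}]
By Lemma \ref{L:graph}, the family is an embedding, and its image $M$ is the graph of a $C^1$ map defined on a whole complement of $P_{I,J}$. In particular $M$ is closed. Furthermore, for all $I<J$, each translate of $P_{I,J}$ meets $M$ exactly once.

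Suppose that \eqref{secant} fails for some $m\ne m'$ and $x\le x'$. Take $I=[x-\delta,x]$ and $J=[x',x'+\delta]$. As $\delta\to0$ we have $P_{I,J}\to P(x,x')$. When $x=x'$, this follows from $(R_J-R_I)/\delta\to R'(x)$. The affine plane $m+P(x,x')$ passes through $m'$, and by admissibility it meets $M$ transversally there. So for small $\delta$ the plane $m+P_{I,J}$ meets $M$ at a point close to $m'$, as well as at $m$. This contradiction proves \eqref{secant}.

If $\ell_m(x)=\ell_{m'}(x)$ with $m,m'\in M$, then $m-m'\in\R R(x)$, and so $m=m'$. Thus $(x,m)\mapsto\ell_m(x)$ is injective. By \eqref{Pxx} and admissibility, it is an immersion transversal to $X_2$. At each point the only horizontal tangent direction is then that of the ruling. Hence all other horizontal lines meet $S_M$ transversally.

Suppose that an integral curve of $X_2$ contains $\ell_m(x)$ and $\ell_{m'}(x)$, with $m,m'\in M$. Then $m-m'\in P(x,x)$ by \eqref{Pxx}, so the two points coincide. Finally, suppose that a line $\ell_n$ meets $S_M$ at two parameters $x\neq x'$. There are $m,m'\in M$ with
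\[
n-m\in\R R(x),\qquad n-m'\in\R R(x').
\]
Then $m-m'\in P(x,x')$, and so $m=m'$. The vectors $R(x)$ and $R(x')$ are independent by admissibility. Therefore $n=m\in M$.
\end{proof}

\section{\textbf{Proof of Theorems \ref{I:main}, \ref{I:jets} and \ref{I:sol}}}\label{S:main}

Theorems \ref{I:unstable} and \ref{I:global} describe each component of $S^*$. It could still happen that the rulings accumulate on an integral curve of $X_2$, along which several components might be joined. In the Engel group and in dimension three this is excluded by the following lemma.

\begin{Lem}\label{L:slopes}
Suppose that $d=2$, or that $\G$ is the Engel group. Let $M$ be the image of a complete admissible family. Then the slopes of the lines $\ell_m$, $m\in M$, which meet a given bounded set are bounded. Consequently, $S_M$ is properly embedded.
\end{Lem}

\begin{proof}[\textbf{Proof}]
Otherwise there are $m_j\in M$, with slopes $|s_j|\to\infty$, and points $\ell_{m_j}(x_j)\to(x_0,v_0)$. For every $q\in\R$ we then have
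\begin{equation}\label{limit}
g_j^q:=\ell_{m_j}(x_j+q/s_j)\longrightarrow g^q:=(x_0,v_0+q\gamma(x_0)).
\end{equation}

We claim that the cone
\[
C=\big\{c\,[\Gamma(x_1)-\Gamma(x_0)]\ \big|\ c\ne0,\ x_1\neq x_0\big\}
\]
is dense in $V/\R\gamma(x_0)$, where brackets denote the class in the quotient. If $d=2$, the quotient is a line, and $C$ contains a nonzero element because $\gamma$ spans $V$. In the Engel group, the classes of $\gamma'(x_0)$ and $\gamma''(x_0)$ are a basis of the quotient. In this basis
\[
[\Gamma(x_0+\xi)-\Gamma(x_0)]=(\xi^2/2,\ \xi^3/6),
\]
so $C$ is the complement of the two axes. This proves the claim.

By \eqref{Pxx} and admissibility, the map $m\mapsto[\ev_{x_0}m-v_0]$ is a local diffeomorphism on $M$. Its image is open, and therefore meets $C$. Thus there are $m\in M$, $c\ne0$, $x_1\ne x_0$ and $q\in\R$ such that the line with parameter $n=m+cR(x_1)$ passes through $g^q$. This line meets $\ell_m$ at $x_1$, and $n\neq m$. By Theorem \ref{I:global}, $n\notin M$, and $\ell_n$ crosses $S_M$ transversally at $x_1$.

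Let $\ell_{n_j}$ be the line through $g_j^q$ with the same slope as $\ell_n$. By \eqref{limit}, $n_j\to n$. For large $j$ this line meets $S_M$ near $\ell_n(x_1)$, and also at $g_j^q$. These points are distinct because $x_1\neq x_0$. Theorem \ref{I:global} gives $n_j\in M$. Since $\ell_{n_j}$ and $\ell_{m_j}$ share a point, it also gives $n_j=m_j$. This contradicts $|s_j|\to\infty$.

A bound on $\ell_m(x)$ and on the slope gives a bound on $(x,m)$. As $M$ is closed, the injective immersion $(x,m)\mapsto\ell_m(x)$ is proper.
\end{proof}

\begin{Pro}\label{P:class}
Suppose that $d=2$, or that $\G$ is the Engel group. For a complete noncharacteristic minimal hypersurface $S$, conditions {\rm(i)}, {\rm(iii)} and {\rm(iv)} of Theorem \ref{I:main} are equivalent to the following one.
\begin{enumerate}
\item[(ii$'$)] $S$ is a hyperplane $\{x=c\}$, or $S=S_M$ for a connected, properly embedded, admissible $C^1$ submanifold $M\subset W$.
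\end{enumerate}
Every smooth $M$ of this kind gives a smooth hypersurface $S_M$ with these properties.
\end{Pro}

\begin{proof}[\textbf{Proof}]
Let $S$ be stable. If $S^*$ is empty, Lemma \ref{L:plane} applies. Otherwise let $S_0$ be a component of $S^*$. Its family of rulings is complete by Lemma \ref{L:ruled}, and admissible by Theorem \ref{I:unstable}. By Theorem \ref{I:global}, $F$ maps $S_0$ bijectively onto $S_M$. If a sequence in $S_0$ converges in $S$, its slopes are bounded by Lemma \ref{L:slopes}. As observed in the proof of Lemma \ref{L:ruled}, the limit then lies in $S_0$. So $S_0$ is open and closed, and $S=S_0$. This proves (ii$'$).

The hyperplanes $\{x=c\}$ clearly satisfy (iii). A properly embedded $M$ is complete, so Theorem \ref{I:global} and Lemma \ref{L:slopes} give (iii) for $S_M$. Proposition \ref{P:min} closes the circle of implications.

If $M$ is smooth, the same results show that $S_M$ is smooth, properly embedded and transversal to $X_2$. It is minimal because it is ruled by horizontal lines.
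\end{proof}

It remains to identify the admissible subspaces in each case.

\begin{Lem}\label{L:roots}
A plane $\Pi\subset\Pol_3$ is admissible if and only if all its nonzero elements have only real simple zeros.
\end{Lem}

\begin{proof}[\textbf{Proof}]
The nonzero elements of $P(x,x)$ have a multiple zero. For $x\ne x'$, a nonzero element of $P(x,x')$ is either a cube, or a sum $\lambda_1^3+\lambda_2^3$ of cubes of two independent polynomials of degree one. In the latter case it has the factor $\lambda_1^2-\lambda_1\lambda_2+\lambda_2^2$, whose zeros are not real. So the stated condition implies admissibility.

Conversely, let $\Pi$ be admissible. Since $\Pi\cap P(x,x)=\{0\}$, no nonzero element of $\Pi$ has a multiple real zero. Suppose that $\sigma\in\Pi$ is nonzero and has a non-real zero. A real binary cubic form with a pair of non-real roots is a sum of the cubes of two independent real linear forms; this is Sylvester's canonical form. So $\sigma=\lambda_1^3+\lambda_2^3$, with $\lambda_1,\lambda_2\in\Pol_1$ independent. By admissibility one of them is constant. Hence
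\begin{equation}\label{special}
\sigma=c\,(y-x)^3+e,\qquad c\ne0,\ e\neq0 .
\end{equation}

The map taking an element of $\Pi$ to its $1$-jet at $x$ is an isomorphism onto $\R^2$. So there is $\tau\in\Pi$ with
\[
\tau(x)=0,\qquad\tau'(y)=1+c_1(y-x)+c_2(y-x)^2 .
\]
For small $t$, the polynomial $\sigma+t\tau\in\Pi$ still has a non-real zero. It is therefore also of the form \eqref{special}, and its derivative has a double zero. But the discriminant of this derivative is $t^2c_1^2-4t(3c+tc_2)$, which does not vanish for small $t\neq0$. This contradiction completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{I:main}}]
By Lemma \ref{L:roots}, condition (ii) is the same as (ii$'$). The theorem now follows from Proposition \ref{P:class}.
\end{proof}

The next proposition shows how large the class in Theorem \ref{I:main} is. The choice $h=0$ gives the family $M_0$ of Section \ref{SS:examples}.

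\begin{Pro}\label{P:examples}
Let $h:\mathbb C\to\mathbb C$ be a smooth map with $\sup\|dh\|<1$, and let
\[
M=\Big\{\operatorname{Re}\big(\zeta\,(y+i)^3\big)+(y^2+1)\operatorname{Re}\big(h(\zeta)\,(y+i)\big)\ \Big|\ \zeta\in\mathbb C\Big\}.
\]
Then $S_M$ is a smooth entire $X_2$-graph in the Engel group. It bounds a perimeter minimizer, and its horizontal normal is not constant.
\end{Pro}

\begin{proof}[\textbf{Proof}]
The surface $M$ is a graph over $M_0$, so it is properly embedded. Put $\kappa=\sup\|dh\|$, and write $y+i=\rho e^{it}$ with $0<t<\pi$. A nonzero tangent vector of $M$ is a polynomial of the form $\rho^3\,T(t)$, where
\[
T(t)=\operatorname{Re}(ae^{3it})+\operatorname{Re}(be^{it}),\qquad a\neq0,\quad |b|\le\kappa|a| .
\]
The signs of $T$ alternate at the extrema of its first term. So the binary cubic form $T$ has three distinct zeros modulo $\pi$, and the polynomial has only real simple zeros. Theorem \ref{I:main} now applies.

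The polynomials of this form with $|a|=1$ are a compact set, and none of them has a double zero. Hence, for each $x$, the differential of the map $\zeta\mapsto(m(x),m'(x))$ has uniformly bounded inverse. By the covering argument of Lemma \ref{L:graph}, this map is a diffeomorphism of the plane. So $S_M$ is an entire graph. The slope of its rulings is $6\operatorname{Re}(\zeta+h(\zeta))$, which is not constant.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{I:jets}}]
Here $S$ is complete and $S=S^*$. If $S$ is stable, then $S=S_M$ with $M$ admissible, by Lemma \ref{L:ruled} and Theorems \ref{I:unstable} and \ref{I:global}. If $S$ has this form, Theorem \ref{I:global} gives (iii), since $S$ is properly embedded by assumption. Proposition \ref{P:min} gives the remaining implications.

Now let $k$ be odd, and let $\Pi\subset\Pol_{k+1}$ be admissible. We identify a linear functional $a$ on $\Pol_{k+1}$ with the polynomial $x\mapsto a(R(x))$. Its coefficient of $x^{k+1}$ is a nonzero multiple of the value of the functional on the constant polynomial $1$. Choose a basis $a,b$ of the annihilator of $\Pi$ with $\deg b<\deg a$.

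Admissibility says that $x\mapsto[a(x):b(x)]$ is an injective local diffeomorphism of $\R$ into $\R\mathbb P^1$. It tends to $[1:0]$ as $x\to\pm\infty$. It cannot take this value, for otherwise it would take some nearby values twice. So $b$ has no real zeros and has even degree. The quotient $a/b$ is strictly monotone and unbounded, so $\deg a-\deg b$ is odd. Thus $\deg a$ is odd. As $k+1$ is even, both $a$ and $b$ have degree at most $k$. This means that $1\in\Pi$.

We have shown that the constants are everywhere tangent to $M$. Since $M$ is closed, it is invariant under the addition of constants. Therefore $S_M$ is invariant under translations in $u_0$, which form the center of $J^k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{I:sol}}]
We take $\Gamma(x)=(e^x,e^{-x})$, so that $W=\R^3$ and $R(x)=(-e^x,-e^{-x},1)$. For $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, the standard determinant of $\R^3$ satisfies
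\[
\det\big(R(r-\delta),R(r+\delta),\alpha\big)=-2\sinh\delta\ \big(\alpha_1e^{-r}+\alpha_2e^{r}+2\alpha_3\cosh\delta\big).
\]
Dividing by $2\delta$ and letting $\delta\to0$ gives the corresponding formula for $P(r,r)$. So the line $\R\alpha$ is admissible if and only if
\[
\alpha_1e^{-r}+\alpha_2e^{r}+2\alpha_3\cosh\delta\ne0\qquad\text{for all }r\in\R,\ \delta\geq0 .
\]
Letting $r\to\pm\infty$ and $\delta\to\infty$, we see that this holds exactly when $\alpha\neq0$ and its components are all nonnegative or all nonpositive.

On a connected admissible curve $M$, the sum $t$ of the three coordinates is therefore a regular parameter. In this parameter each coordinate is nondecreasing, and the speed is at most $1$. The curve is properly embedded if and only if $t$ ranges over all of $\R$. Writing $M=\{(f(t),g(t),s(t))\mid t\in\R\}$, we obtain the theorem from Proposition \ref{P:class}.
\end{proof}

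\end{document}
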